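\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[A short proof of Lebedev's estimate]{A short proof of
Lebedev's estimate for phase functions of a special form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B35; Secondary 42B05, 42A20}

\keywords{Wiener algebra, Beurling--Helson theorem, covering
numbers.}


\begin{abstract}
Let $\varphi(x,y)=(a(x),b(y))$, where
$a\colon\mathbb T^k\to\mathbb R^m$ and
$b\colon\mathbb T^m\to\mathbb R^m$ have absolutely convergent
Fourier series and $b$ is affine and non-degenerate in some
domain. Lebedev proved that the Wiener norm of
$e^{i\lambda\varphi}$ is at least a constant times the number of
balls of radius $1/|\lambda|$ needed to cover the image of~$a$. We
give a half-page proof that uses only Fourier series and one
fixed cut-off function. It applies to every $\lambda\neq0$, gives
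a constant that depends on $b$ alone, and allows the domain to be
replaced by a set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A continuous function $f$ on the torus
$\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$ belongs to the Wiener
algebra $A(\mathbb T^d)$ if the norm
$$
\|f\|_A=\sum_{n\in\mathbb Z^d}|\widehat f(n)|,
\qquad\text{where}\quad
\widehat f(n)=\frac1{(2\pi)^d}\int_{\mathbb T^d}f(t)e^{-i(n,t)}\,dt,
$$
is finite. We write $(\cdot,\cdot)$ for the inner product and
$|\cdot|$ for the Euclidean length. The only facts about
$A(\mathbb T^d)$ that we need are that it is a Banach algebra,
with $\|fg\|_A\leq\|f\|_A\|g\|_A$, and that it contains
$C^\infty(\mathbb T^d)$.

The theorem of Beurling and Helson~\cite{BH} implies that the
norms $\|e^{in\varphi}\|_A$, $n\in\mathbb Z$, are unbounded for
every nonconstant real $\varphi\in A(\mathbb T)$. Their rate of
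growth depends on the phase. For nonconstant $\varphi$ the norm
$\|e^{i\lambda\varphi}\|_A$ is of order $\log|\lambda|$ if
$\varphi$ is piecewise linear (Kahane~\cite{K56}), and of order
$|\lambda|^{1/2}$ if $\varphi\in C^2(\mathbb T)$
(Leibenson~\cite{Lei}, Kahane~\cite{K56}); see
\cite[Chap.~VI]{K70}. Kahane conjectured that growth of order
$o(\log|n|)$ is impossible. Partial results are due to
Lebedev~\cite{L12}, Konyagin and Shkredov~\cite{KS}, and
Sanders~\cite{S}, and a proof of the conjecture is given in a
recent preprint of Ohrysko~\cite{O}.

On $\mathbb T^d$, every sufficiently smooth real phase satisfies
\begin{equation}\label{e1}
\|e^{i\lambda\varphi}\|_A=O(|\lambda|^{d/2}),
\qquad |\lambda|\to\infty,
\end{equation}
and this order is attained if the Hessian determinant of
$\varphi$ does not vanish identically; see Hedstrom~\cite{H} and
\cite[Theorem~3]{L11}. Lower bounds for phases of class $C^1$
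were found by Lebedev~\cite{L10,L11}.

In~\cite{L19} Lebedev studied the phases
\begin{equation}\label{e2}
\varphi(x,y)=(a(x),b(y)),\qquad x\in\mathbb T^k,\quad
y\in\mathbb T^m,
\end{equation}
where $a$ and $b$ take values in $\mathbb R^m$ and $b$ is affine
and non-degenerate in some domain. He bounded
$\|e^{i\lambda\varphi}\|_A$ from below by a covering number of
the image of~$a$, and deduced that without smoothness the growth
can be faster than~\eqref{e1}. His proof (we refer throughout to
the arXiv version) is the only one we know of. It passes to the
Fourier transform on $\mathbb R^{k+m}$ and localizes in both
variables by triangle functions. The window in $x$ moves with the
frequency, and its size is determined by $\lambda$ and the
modulus of continuity of~$a$. On each window the phase is
approximated by an affine one. The resulting estimates are
combined by a convolution majorant and integrated, and finally a
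volume is compared with the covering number.

The purpose of this note is to give a simpler proof. We fix $x$
instead of localizing in it. The phase is then exactly affine in
$y$ on the given domain, and it remains only to count large
Fourier coefficients. The windows in $x$, the modulus of
continuity, the approximation of the phase, the passage to
$\mathbb R^{k+m}$ and the volume estimate are no longer needed.

From \cite{L10,L11,L19} we keep the idea that a localized
exponential has a large Fourier transform at the frequency given
by the slope of its phase. The other two ingredients are standard.
Inequality~\eqref{e5} below expresses the inclusion of
$A(\mathbb T^{k+m})$ in the projective tensor product
$C(\mathbb T^k)\mathbin{\widehat\otimes}A(\mathbb T^m)$;
inclusions of this kind are familiar from the work of
Varopoulos~\cite{V}. Rounding a real frequency to an integer in
the presence of a cut-off is a classical device; for a recent use
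see \cite[Lemma~3.4]{O}. No result of these papers is used in the
proof.

\section{Statement of the theorem. Two corollaries}\label{s2}

For a bounded set $F\subset\mathbb R^m$, let $N_F(\varepsilon)$
be the least number of balls of radius $\varepsilon$ whose union
contains~$F$. Following~\cite{L19}, we call a mapping of a torus
into $\mathbb R^m$ a \emph{mapping of class}~$A$ if each of its
coordinates lies in the Wiener algebra. If $a$ and $b$ are of
class~$A$, then the phase~\eqref{e2} lies in the Banach algebra
$A(\mathbb T^{k+m})$, and therefore so does
$e^{i\lambda\varphi}$.

Here is the main theorem of~\cite{L19}. It is stated there for
large $|\lambda|$; we state it for all $\lambda\neq0$ and record
what the constant depends on.

\begin{theorem}
Suppose that $b\colon\mathbb T^m\to\mathbb R^m$ is of class~$A$
and that
$$
b(y)=Py+y_0,\qquad y\in J,
$$
where $J\subseteq[-\pi,\pi]^m$ is a domain, $P$ is an invertible
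real $m\times m$ matrix, and $y_0\in\mathbb R^m$. Then there is a
constant $c>0$, depending only on $b$, such that for every
mapping $a\colon\mathbb T^k\to\mathbb R^m$ of class~$A$ the
phase~\eqref{e2} satisfies
\begin{equation}\label{e3}
\|e^{i\lambda\varphi}\|_{A(\mathbb T^{k+m})}\geq
c\,N_W(1/|\lambda|),\qquad \lambda\in\mathbb R\setminus\{0\},
\end{equation}
where $W=a(\mathbb T^k)$.
\end{theorem}

The proof occupies Section~\ref{s3}. We first recall two
consequences, both from~\cite{L19}. If $W$ has Lebesgue measure
$|W|>0$, then $N_W(\varepsilon)\geq|W|/(2\varepsilon)^m$, because
a ball of radius $\varepsilon$ lies in a cube of side
$2\varepsilon$. This gives the following bound.

\begin{corollary}\label{c1}
If, in the theorem, $W$ has positive measure, then
$\|e^{i\lambda\varphi}\|_A\geq c_1|\lambda|^m$ for all real
$\lambda$, with $c_1>0$ independent of~$\lambda$.
\end{corollary}

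Mappings of class $A$ with $|W|>0$ exist for all $k$ and $m$
\cite[Sec.~2]{L19}, and for $m>k$ the resulting growth exceeds
that in~\eqref{e1}. For $k=m=1$ the image of a nonconstant $a$ is
an interval of positive length, so we obtain a special case.

\begin{corollary}\label{c2}
Let $\varphi(x,y)=a(x)b(y)$ with real $a,b\in A(\mathbb T)$. If
$a$ is nonconstant and $b$ is affine with non-zero slope on some
interval \textup(for instance, $b(y)=|y|$ on
$[-\pi,\pi]$\textup), then
$\|e^{i\lambda\varphi}\|_A\geq c_1|\lambda|$ for all real
$\lambda$, with $c_1>0$ independent of~$\lambda$.
\end{corollary}

\section{Proof of the theorem}\label{s3}

Fix a ball $B\subseteq J$ of radius at most $1/\sqrt m$, and let
$z$ be its centre. Fix a non-negative function
$\chi\in C^\infty(\mathbb T^m)$ with mean value~$1$ that vanishes
on $[-\pi,\pi]^m\setminus B$. Given $\lambda\neq0$, put
$$
f(x,y)=\chi(y)e^{i\lambda\varphi(x,y)},\qquad
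S_n=\sum_{j\in\mathbb Z^k}|\widehat f(j,n)|,\quad n\in\mathbb Z^m.
$$
Then
\begin{equation}\label{e4}
\sum_{n\in\mathbb Z^m}S_n=\|f\|_A\leq
\|\chi\|_A\|e^{i\lambda\varphi}\|_A.
\end{equation}
Integrating the Fourier series of $f$ term by term in $y$, we
get, for all $x$ and~$n$,
\begin{equation}\label{e5}
S_n\geq\bigg|\sum_{j\in\mathbb Z^k}\widehat f(j,n)e^{i(j,x)}\bigg|
=\bigg|\frac1{(2\pi)^m}\int_{\mathbb T^m}
\chi(y)e^{i\lambda\varphi(x,y)-i(n,y)}\,dy\bigg|.
\end{equation}

Take any $x\in\mathbb T^k$. Choose $n\in\mathbb Z^m$ so that the
vector $\theta=\lambda P^*a(x)-n$, where $P^*$ is the transpose
of $P$, has length at most $\sqrt m$. For $y\in B$ we have
$$
\lambda\varphi(x,y)-(n,y)=(\theta,y-z)+\gamma,\qquad
|(\theta,y-z)|\leq1,
$$
where $\gamma=(\theta,z)+\lambda(a(x),y_0)$ does not depend
on~$y$. Dropping the factor $e^{i\gamma}$ in~\eqref{e5} and
taking the real part, we obtain
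\begin{equation}\label{e6}
S_n\geq\frac1{(2\pi)^m}\int_B\chi(y)\cos(\theta,y-z)\,dy
\geq\cos1>\frac12.
\end{equation}

Thus every point of $\lambda P^*W$ is within distance $\sqrt m$
of the set $\Lambda=\{n\in\mathbb Z^m:S_n>1/2\}$. In other words,
$\lambda W$ is covered by the translates $(P^*)^{-1}n+D$,
$n\in\Lambda$, of the fixed ellipsoid
$D=\{v\in\mathbb R^m:|P^*v|\leq\sqrt m\}$. Bounding the number of
points of $\Lambda$ by means of~\eqref{e4}, we conclude that
$$
N_W(1/|\lambda|)=N_{\lambda W}(1)\leq N_D(1)\cdot\#\Lambda
\leq2N_D(1)\|\chi\|_A\,\|e^{i\lambda\varphi}\|_A.
$$
This is~\eqref{e3} with $c=(2N_D(1)\|\chi\|_A)^{-1}$.\qed

\bigskip

\textsc{Remarks.} 1. The theorem remains true if $J$ is only a
measurable subset of $[-\pi,\pi]^m$ of positive measure. Indeed,
choose a ball $B$ of radius at most $1/\sqrt m$, with centre $z$,
such that $E=B\cap J$ has positive measure. The function
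$h=(2\pi)^m|E|^{-1}1_E$ is non-negative and has mean value~$1$.
Take for $\chi$ a trigonometric polynomial such that
$$
\frac1{(2\pi)^m}\int_{\mathbb T^m}|\chi(y)-h(y)|\,dy<\cos1-\frac12.
$$
Inequalities \eqref{e4} and \eqref{e5} still hold. Replacing
$\chi$ by $h$ changes the right-hand side of~\eqref{e5} by less
than $\cos1-1/2$. With $h$ in place of $\chi$, and $n$ chosen as
before, that side is at least $\cos1$ by the computation leading
to~\eqref{e6}. Hence again $S_n>1/2$, and the last paragraph of
the proof applies unchanged.

2. We used the assumption that $a$ and $b$ are of class $A$ only
to know that $W$ is bounded and
$e^{i\lambda\varphi}\in A(\mathbb T^{k+m})$. So \eqref{e3} holds
for continuous $a$ and $b$ as well, at every $\lambda\neq0$ for
which its left-hand side is finite.

\begin{thebibliography}{99}

\bibitem{BH} A.~Beurling and H.~Helson, \emph{Fourier--Stieltjes
transforms with bounded powers}, Math. Scand. \textbf{1} (1953),
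120--126.

\bibitem{H} G.~W.~Hedstrom, \emph{Norms of powers of absolutely
convergent Fourier series in several variables}, Michigan Math.~J.
\textbf{14} (1967), 493--495.

\bibitem{K56} J.-P.~Kahane, \emph{Sur certaines classes de
s\'eries de Fourier absolument convergentes}, J.~Math. Pures Appl.
\textbf{35} (1956), 249--259.

\bibitem{K70} J.-P.~Kahane, \emph{S\'eries de Fourier absolument
convergentes}, Springer, Berlin, 1970.

\bibitem{KS} S.~V.~Konyagin and I.~D.~Shkredov, \emph{A
quantitative version of the Beurling--Helson theorem}, Funct.
Anal. Appl. \textbf{49} (2015), 110--121.

\bibitem{L10} V.~V.~Lebedev, \emph{Quantitative estimates in
Beurling--Helson type theorems}, Sb. Math. \textbf{201} (2010),
1811--1836.

\bibitem{L11} V.~V.~Lebedev, \emph{Estimates in Beurling--Helson
type theorems. Multidimensional case}, Math. Notes \textbf{90}
(2011), 373--384.

\bibitem{L12} V.~V.~Lebedev, \emph{Absolutely convergent Fourier
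series. An improvement of the Beurling--Helson theorem}, Funct.
Anal. Appl. \textbf{46} (2012), 121--132.

\bibitem{L19} V.~Lebedev, \emph{Quantitative aspects of the
Beurling--Helson theorem: Phase functions of a special form},
Studia Math. \textbf{247} (2019), 273--283; arXiv:1611.01739.

\bibitem{Lei} Z.~L.~Leibenson, \emph{On the ring of functions with
absolutely convergent Fourier series}, Uspekhi Mat. Nauk
\textbf{9} (1954), no.~3, 157--162 (in Russian).

\bibitem{O} P.~Ohrysko, \emph{A proof of Kahane's conjecture in
the Wiener algebra}, preprint, 2026, arXiv:2610.14981.

\bibitem{S} T.~Sanders, \emph{The quantitative Beurling--Helson
theorem}, preprint, 2026, arXiv:2604.07324.

\bibitem{V} N.~Th.~Varopoulos, \emph{Tensor algebras and harmonic
analysis}, Acta Math. \textbf{119} (1967), 51--112.

\end{thebibliography}

\end{document}
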